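\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\title{A short proof of the eigenvalue estimates on\\
quaternionic K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bE}{\mathbf{E}}

\begin{document}
\maketitle

\begin{abstract}
Homma's lower bounds for the Laplace operator on the irreducible bundles of
differential forms over a compact quaternionic K\"ahler manifold are derived
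from one identity containing a real parameter and three applications of the
Cauchy--Schwarz inequality. All cases are covered, for both signs of the
scalar curvature. The proof needs no higher Casimir elements, no spinors and
no decomposition of tensor products of $\Sp(n)$-modules.

2020MSC: 53C26, 58J50.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:1}
An eigenvalue estimate often comes from adding to a Laplacian a multiple of an
operator which seems to have order two but is in fact a constant. Take a
Hermitian line bundle of constant curvature over a compact Riemann surface,
and let $W$ be $1$ on $(1,0)$-forms and $-1$ on $(0,1)$-forms. By the Ricci
identity $\nabla^*W\nabla$ is a real constant $c$, so that
\[
\nabla^*\nabla=\nabla^*(1+tW)\nabla-tc\qquad(t\in\mathbb{R}).
\]
The choices $t=\pm1$ give $\nabla^*\nabla\ge|c|$. We shall see that one
parameter is also enough on a quaternionic K\"ahler manifold.

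The differential forms on such a manifold split into bundles
$S^k(\bH)\otimes\Lambda^{a,b}_0(\bE)$. Y.~Homma \cite[Theorem 8.5]{H} found a
lower bound for $\Delta=dd^*+d^*d$ on each of them in terms of the scalar
curvature $\kappa$. His proof splits $\nabla$ into as many as ten gradients.
It uses Bochner-Weitzenb\"ock formulas built from higher Casimir elements, a
further relation between two curvature endomorphisms, and a separate
elimination for each range of $(k,a,b)$. This is still the proof referred to
in the recent paper \cite{HS}. Earlier, U.~Semmelmann and G.~Weingart
\cite{SW1} had compared $\Delta$ with twisted Dirac operators, using a fusion
rule for $\Sp(n)$ to find the admissible twists. The two twists singled out in
\cite[Section 3]{SW1} give Homma's constants when $\kappa>0$, $k\ne0$ and when
$\kappa<0$, $a>b$. In the other cases they give smaller constants in general.

Our proof treats a section as a double form and differentiates it in one of
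its two slots. If $\partial$ and $\vartheta$ are the exterior derivative and
the divergence in that slot, then
\begin{equation}\label{eqn:idea}
\Delta=\partial^*(1+tW)\partial+\vartheta^*(1-tW)\vartheta
+(\text{an explicit constant}),
\end{equation}
where $W$ involves only $\Sp(1)$ and has the eigenvalues $-k$ and $k+2$. Three
pointwise inequalities compare these operators, and all the bounds follow by
choosing the slot and $t$. Besides elementary representation theory, we quote
only the classical Weitzenb\"ock formula and the form of the curvature tensor.

Several ingredients are borrowed. The splitting of Bochner-Weitzenb\"ock
formulas into an $\Sp(1)$-factor and an $\Sp(n)$-factor comes from \cite{KSW}
and \cite{H}, and their description by skew endomorphisms from \cite{SW2}. The
way in which the hyper-K\"ahler part of the curvature cancels in
\eqref{eqn:idea} is adapted from \cite{SW1}. Exterior and interior products
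are used for a curvature calculation in \cite[Section 7]{H}, and the operators
$\partial$, $\vartheta$ on a single exterior algebra are studied in
\cite{CLW}. What we add is the identity \eqref{eqn:idea} on double forms and
its combination with the inequalities of Proposition \ref{prop:ineq}.

Section \ref{sec:2} fixes notation, and Section \ref{sec:3} proves the
inequalities. Section \ref{sec:4} contains the two basic Bochner-Weitzenb\"ock
formulas. For completeness we deduce from them the other main theorem of
\cite{H}, the formulas for gradients on an arbitrary irreducible bundle,
although the estimates no longer depend on it. We prove \eqref{eqn:idea} in
Section \ref{sec:5}, and the estimates, Theorem \ref{thm:main}, in Section
\ref{sec:6}. Manifolds are connected, without boundary, and of dimension
$4n\ge8$.

\section{Representations of $\Sp(1)$ and $\Sp(n)$}\label{sec:2}
Let $E=\mathbb{C}^{2n}$ be the standard $\Sp(n)$-module, with symplectic form
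$\sigma_E$ and quaternionic structure $J$. Greek indices run over
$\pm1,\dots,\pm n$, and for any indexed family we write
\[
s_{\bar\alpha}:=\mathrm{sign}(\alpha)\,s_{-\alpha}.
\]
A double bar is thus a minus sign, and a summation index which occurs twice
may be barred in both places. Choose a unitary basis $\{e_\alpha\}$ with
$Je_\alpha=e_{\bar\alpha}$ and
$\sigma_E(e_\alpha,e_{\bar\beta})=\delta_{\alpha\beta}$, and let
$U_{\alpha\beta}$ be the matrix units. With
$(e\odot e')u:=\sigma_E(e,u)e'+\sigma_E(e',u)e$, the Lie algebra
$\mathfrak{sp}(n,\mathbb{C})$ is spanned by
\[
x_{\alpha\beta}:=-e_\alpha\odot e_{\bar\beta}
=U_{\alpha\beta}-U_{\bar\beta\bar\alpha}=-x_{\bar\beta\bar\alpha}.
\]
We use the same letters for their action on any module. On the irreducible
module $V_\rho$ of highest weight $\rho$, the quadratic Casimir element has the
well-known value
\begin{equation}\label{eqn:casimir}
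c_2:=\sum_{\alpha,\beta}x_{\beta\alpha}x_{\alpha\beta}
=2\sum_{i=1}^n\rho^i(\rho^i+2n+2-2i).
\end{equation}
On the primitive part $\Lambda^a_0(E)$ of $\Lambda^a(E)$ this is
$2(n+1)^2-2(n-a+1)^2$.

Let $V$ be a unitary $\Sp(n)$-module. We regard $S\in\End(E\otimes V)$ as a
matrix, $S=\sum U_{\alpha\beta}\otimes S_{\alpha\beta}$, and define its
$\sigma_E$-transpose and its trace in the factor $E$ by
\[
(S^T)_{\alpha\beta}:=S_{\bar\beta\bar\alpha},\qquad
\tr S:=\sum_\alpha S_{\alpha\alpha}\in\End(V).
\]
Both operations preserve equivariance.

For $\Sp(1)$ we write $H,\sigma_H,h_A,y_{AB}$ in place of
$E,\sigma_E,e_\alpha,x_{\alpha\beta}$. Then $\sum y_{BA}y_{AB}=2k(k+2)$ on
$S^k(H)$. Define $W\in\End(H\otimes S^k(H))$ by $W_{AB}:=-y_{BA}$. We have
$W^T=-W$, $\tr W=0$ and $W=-\frac12\sum y_{AB}\otimes y_{BA}$. The Casimir
element of $H\otimes S^k(H)$ is therefore $6+2k(k+2)-4W$, whence
\begin{equation}\label{eqn:W}
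W=-k\ \text{ on }S^{k+1}(H),\qquad W=k+2\ \text{ on }S^{k-1}(H).
\end{equation}
The second summand is absent if $k=0$.

\section{Clifford algebras and inequalities for symbols}\label{sec:3}
On $\Lambda(E\oplus E)=\bigoplus_{a,b}\Lambda^a(E)\otimes\Lambda^b(E)$, let
$\psi_{i\alpha}$ be the exterior product with $e_\alpha$ from the $i$th copy
of $E$, for $i=1,2$. These operators anticommute, and
$\psi_{i\alpha}\psi_{j\beta}^*+\psi_{j\beta}^*\psi_{i\alpha}
=\delta_{ij}\delta_{\alpha\beta}$. The degree in the $i$th factor is
$N_i=\sum\psi_{i\alpha}\psi_{i\alpha}^*$, and $x_{\alpha\beta}$ acts on that
factor by $x^{(i)}_{\alpha\beta}
=\psi_{i\alpha}\psi_{i\beta}^*-\psi_{i\bar\beta}\psi_{i\bar\alpha}^*$.
The symbols of our operators are the exterior product and the contraction by
$\sigma_E$,
\[
\ep_i(e_\alpha\otimes v):=\psi_{i\alpha}v,\qquad
\iota_i(e_\alpha\otimes v):=\psi_{i\bar\alpha}^*v.
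\]
They are equivariant, and
$(\ep_i^*\ep_i)_{\alpha\beta}=\delta_{\alpha\beta}-\psi_{i\beta}\psi_{i\alpha}^*$,
$(\iota_i^*\iota_i)_{\alpha\beta}=\psi_{i\bar\alpha}\psi_{i\bar\beta}^*$. Hence
\begin{gather}
(\ep_i^*\ep_i+\iota_i^*\iota_i)_{\alpha\beta}
=\delta_{\alpha\beta}-x^{(i)}_{\beta\alpha},\label{eqn:sum}\\
(\ep_i^*\ep_i-\iota_i^*\iota_i)^T=\ep_i^*\ep_i-\iota_i^*\iota_i,\qquad
\tr(\ep_i^*\ep_i-\iota_i^*\iota_i)=2(n-N_i).\label{eqn:diff}
\end{gather}

To compare the symbols we use the $\Sp(n)$-invariant operators
\[
L:=\frac12\sum\psi_{1\alpha}\psi_{1\bar\alpha},\qquad
P:=\sum\psi_{1\alpha}\psi_{2\bar\alpha},\qquad
Q:=\sum\psi_{2\alpha}\psi_{1\alpha}^*.
\]
The only non-zero commutators of $L^*,P^*,Q^*$ with the generators are
\begin{equation}\label{eqn:comm1}
\begin{gathered}
{[L^*,\psi_{1\alpha}]}=[P^*,\psi_{2\alpha}]=\psi_{1\bar\alpha}^*,\qquad
[P^*,\psi_{1\alpha}]=\psi_{2\bar\alpha}^*,\\
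{[Q^*,\psi_{2\alpha}]}=\psi_{1\alpha},\qquad
[Q^*,\psi_{1\alpha}^*]=-\psi_{2\alpha}^*,
\end{gathered}
\end{equation}
and the Leibniz rule gives
\begin{equation}\label{eqn:comm2}
\begin{gathered}
{[L^*,L]}=n-N_1,\qquad[P^*,P]=2n-N_1-N_2,\qquad[Q^*,Q]=N_1-N_2,\\
{[P^*,L]}=-Q^*,\qquad[Q^*,P]=2L.
\end{gathered}
\end{equation}

Let $0\le b\le a\le n$. From now on we put
\[
p:=n-a,\qquad q:=n-b.
\]
The irreducible module
$\Lambda_0^{a,b}(E)\subset\Lambda^a_0(E)\otimes\Lambda^b_0(E)$ is generated by
the highest weight vector
$(e_1\wedge\dots\wedge e_a)\otimes(e_1\wedge\dots\wedge e_b)$. This vector,
and so the whole module, is annihilated by $L^*$, $P^*$ and $Q^*$, and also by
$Q$ if $a=b$.

\begin{proposition}\label{prop:ineq}
Every $\xi\in E\otimes\Lambda_0^{a,b}(E)$ satisfies
\begin{align}
|\iota_1\xi|^2&\le(p+1)|\ep_1\xi|^2,\label{eqn:A}\\
3|\iota_1\xi|^2&\le(2p+3)|\ep_1\xi|^2\qquad\text{if }a=b,\label{eqn:B}\\
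|\ep_1\xi|^2+|\iota_1\xi|^2&\le(p+q+3)|\ep_2\xi|^2.\label{eqn:C}
\end{align}
\end{proposition}
\begin{proof}
Put $u_i=\ep_i\xi$ and $z_i=\iota_i\xi$. By \eqref{eqn:comm1},
\begin{gather*}
L^*u_1=z_1,\quad P^*u_1=z_2,\quad Q^*u_1=0,\quad P^*u_2=z_1,\quad Q^*u_2=u_1,\\
L^*z_i=P^*z_i=0,\quad Q^*z_1=-z_2.
\end{gather*}
The bidegrees of $u_1,z_1,z_2$ are $(a+1,b)$, $(a-1,b)$, $(a,b-1)$. So
\eqref{eqn:comm2} yields
\begin{gather*}
|Lz_1|^2=(p+1)|z_1|^2,\quad|Pz_i|^2=(p+q+1)|z_i|^2,\quad
|Qu_1|^2=(q-p+1)|u_1|^2,\\
\langle Lz_1,Pz_2\rangle=|z_2|^2,\qquad
\langle Qu_1,Pz_1\rangle=\langle u_1,2Lz_1-Pz_2\rangle=2|z_1|^2-|z_2|^2.
\end{gather*}
We now apply the Cauchy--Schwarz inequality three times. Since
$\langle u_1,Lz_1\rangle=|z_1|^2$, we get \eqref{eqn:A}.

If $a=b$, the adjoint of $[Q^*,\psi_{2\alpha}]=\psi_{1\alpha}$ gives
$Qz_2=-z_1$, so that $|z_2|^2=-\langle Q^*z_1,z_2\rangle=|z_1|^2$. Then
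$\eta:=2Lz_1+Pz_2$ satisfies
\[
\langle u_1,\eta\rangle=3|z_1|^2,\qquad
|\eta|^2=\{4(p+1)+4+(2p+1)\}|z_1|^2=3(2p+3)|z_1|^2,
\]
and we get \eqref{eqn:B}.

Finally, $\zeta:=Qu_1+Pz_1$ satisfies
$\langle u_2,\zeta\rangle=|u_1|^2+|z_1|^2$ and
\[
|\zeta|^2=(q-p+1)|u_1|^2+(p+q+5)|z_1|^2-2|z_2|^2
\le(p+q+3)(|u_1|^2+|z_1|^2),
\]
because $2|z_1|^2\le(2p+2)|u_1|^2$ by \eqref{eqn:A}. This gives \eqref{eqn:C}.
\end{proof}

\begin{remark}
The operators $L,P,Q$ and their adjoints generate the Lie algebra
$\mathfrak{sp}(2,\mathbb{C})$ dual to $\Sp(n)$ in the sense of R.~Howe
\cite{Ho}. The duality suggests the vectors $\eta$ and $\zeta$, but it is not
used in the proof.
\end{remark}

\section{Bochner-Weitzenb\"ock formulas}\label{sec:4}
\subsection{Two basic formulas}
Let $(M,g)$ be a quaternionic K\"ahler manifold. Bold letters denote
associated bundles. We consider $S^k(\bH)\otimes\mathbf{V}$ whenever it is
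globally defined, that is, when $S^k(H)\otimes V$ is an $\Sp(1)\Sp(n)$-module
or the structure group lifts to $\Sp(1)\times\Sp(n)$. Equivariant maps induce
parallel bundle maps. The complexified tangent bundle is $\bH\otimes\bE$, and
we identify it with its dual by $g=\sigma_H\otimes\sigma_E$. The local frames
$v_{A\alpha}:=h_A\otimes e_\alpha$ and $v_{\bar A\bar\alpha}$ are dual to each
other.

The scalar curvature $\kappa$ is constant, and we put
\[
\tau:=\frac{\kappa}{8n(n+2)}.
\]
By a theorem of Alekseevskii (see \cite{S}, and \cite{KSW} or
\cite[Section 2]{SW1} for this normalization), the curvature
$R(v,v')=\nabla^2_{v,v'}-\nabla^2_{v',v}$ is
\[
R(h\otimes e,h'\otimes e')=-\tau\sigma_E(e,e')\,h\odot h'
+\sigma_H(h,h')\{-\tau\,e\odot e'+\fR(e,e')\},
\]
where $\sigma_E(\fR(\cdot,\cdot)\cdot,\cdot)$ is a totally symmetric
$4$-linear form on $\bE$. In our frame,
\begin{equation}\label{eqn:curv}
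R(v_{A\alpha},v_{\bar B\bar\beta})
=\tau\delta_{\alpha\beta}\,y_{AB}+\delta_{AB}K_{\alpha\beta},\qquad
K_{\alpha\beta}:=\tau x_{\alpha\beta}+\fR(e_\alpha,e_{\bar\beta}).
\end{equation}
Note that $K_{\bar\beta\bar\alpha}=-K_{\alpha\beta}$.

\begin{lemma}\label{lem:bw}
Let $S\in\End(E\otimes V)$ be equivariant. On $S^k(\bH)\otimes\mathbf{V}$,
\begin{align}
\nabla^*(1\otimes S)\nabla&=-\sum S_{\alpha\beta}K_{\alpha\beta}
&&\text{if }S^T=-S,\label{eqn:skew}\\
\nabla^*(W\otimes S)\nabla&=k(k+2)\tau\tr S
&&\text{if }S^T=S.\label{eqn:sym}
\end{align}
\end{lemma}
\begin{proof}
Let $F$ be $1\otimes S$ in the first case and $W\otimes S$ in the second. In
both cases its entries satisfy
$F_{\bar B\bar\beta,\bar A\bar\alpha}=-F_{A\alpha,B\beta}$. Therefore
\[
\nabla^*F\nabla
=-\sum F_{A\alpha,B\beta}\nabla^2_{v_{A\alpha},v_{\bar B\bar\beta}}
=-\frac12\sum F_{A\alpha,B\beta}R(v_{A\alpha},v_{\bar B\bar\beta}).
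\]
Insert \eqref{eqn:curv}, and use $\sum y_{AA}=0$ and
$\sum y_{BA}y_{AB}=2k(k+2)$.
\end{proof}

\subsection{Formulas for gradients}
This subsection recovers \cite[Theorem 6.2]{H} and is not used afterwards. The
recursion in the proof is the $\Sp(n)$-analogue of the one in \cite{SW2}.

Let $V=V_\rho$, and define $X\in\End(E\otimes V)$ by
$X_{\alpha\beta}:=-x_{\beta\alpha}$. Let $\mu_1,\dots,\mu_n$ be the standard
basis of $\mathbb{Z}^n$ and $\mu_{-i}:=-\mu_i$. The module $E\otimes V$ is the
sum of the $V_{\rho+\mu_\nu}$ with $\rho+\mu_\nu$ dominant. Its Casimir element
is $c_2|_E+c_2|_V-4X$, so by \eqref{eqn:casimir} $X$ acts on these summands by
the numbers
\[
w_i=i-1-\rho^i,\qquad w_{-i}=2n-w_i\qquad(1\le i\le n),
\]
which are pairwise distinct. Put $Y:=X-n-\frac12$ and
$\hat w_\nu:=w_\nu-n-\frac12$. The traces $\hat c_l:=\tr Y^l$ are scalars by
Schur's lemma. We set
\[
f_l(w):=\sum_{j=0}^{2l-1}(-1)^j\hat c_{2l-1-j}\,w^j,\qquad
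\hat\fR^l:=-\sum(Y^l)_{\alpha\beta}\,\fR(e_\alpha,e_{\bar\beta}).
\]
In the notation of \cite{H}, $(Y^l)_{\alpha\beta}$ is
$\hat x^l_{\bar\alpha\bar\beta}$, so $\hat c_l$ and $\hat\fR^l$ have the same
meaning as there. For $N=\pm1$, the gradient $D_{N,\nu}$ is the component of
$\nabla$ in $S^{k+N}(\bH)\otimes\mathbf{V}_{\rho+\mu_\nu}$. Let $\mathcal{N}$
be the number of gradients, and write $B_{N,\nu}:=D_{N,\nu}^*D_{N,\nu}$,
$W_1:=-k$, $W_{-1}:=k+2$.

\begin{theorem}[Homma]\label{thm:bw}
On $S^k(\bH)\otimes\mathbf{V}_\rho$ we have $\sum B_{N,\nu}=\nabla^*\nabla$ and
\begin{align}
\sum_{N,\nu}f_l(\hat w_\nu)B_{N,\nu}
&=2\tau\left(\hat c_{2l+1}+\tfrac{2n+1}{2}\hat c_{2l}\right)+2\hat\fR^{2l},
\label{eqn:g1}\\
\sum_{N,\nu}W_N\{2\hat w_\nu^{2l}-f_l(\hat w_\nu)\}B_{N,\nu}
&=2k(k+2)\tau\,\hat c_{2l}.\label{eqn:g2}
\end{align}
If $k\ne0$, then \eqref{eqn:g1} for $1\le l\le[\mathcal{N}/4]$ and
\eqref{eqn:g2} for $0\le l\le[\mathcal{N}/4-1/2]$ are $[\mathcal{N}/2]$
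independent formulas. If $k=0$, the formulas \eqref{eqn:g1} for
$1\le l\le[\mathcal{N}/2]$ are independent.
\end{theorem}
\begin{proof}
Let $S$ be equivariant and $Z:=S^T$. The equivariance of $Z$ gives
\[
[x_{\gamma\alpha},Z_{\gamma\beta}]
=Z_{\gamma\gamma}\delta_{\alpha\beta}-Z_{\gamma\bar\alpha}\delta_{\bar\gamma\beta}
-Z_{\alpha\beta}+\delta_{\gamma\bar\alpha}Z_{\bar\gamma\beta}.
\]
The sum over $\gamma$ is the $(\alpha,\beta)$ entry of $\tr S+S-(2n+1)Z$. Since
$((SX)^T)_{\alpha\beta}=\sum_\gamma Z_{\gamma\beta}x_{\gamma\alpha}$, we obtain
$(SX)^T=(2n+1-X)Z-S-\tr S$, that is,
\[
(SY)^T=-YS^T-S-\tr S.
\]
Two applications give $(Y^{j+2})^T=Y^2(Y^j)^T+\hat c_jY-\hat c_{j+1}$, and by
induction $Y^{2l}-(Y^{2l})^T=f_l(Y)$. For every polynomial $f$ we have
$\nabla^*f(W,Y)\nabla=\sum f(W_N,\hat w_\nu)B_{N,\nu}$, and $f=1$ gives the
first assertion. Now \eqref{eqn:g2} is \eqref{eqn:sym} for
$S=Y^{2l}+(Y^{2l})^T$. Likewise \eqref{eqn:g1} is \eqref{eqn:skew} for
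$S=Y^{2l}-(Y^{2l})^T$, whose right side is
$-2\sum(Y^{2l})_{\alpha\beta}K_{\alpha\beta}=2\tau\tr(Y^{2l}X)+2\hat\fR^{2l}$.

Let $E\otimes V$ have $s$ summands, so that $\mathcal{N}=2s$ if $k\neq0$ and
$\mathcal{N}=s$ if $k=0$. Because $W_1\ne W_{-1}$, a linear relation among the
coefficient vectors splits into one for \eqref{eqn:g1} and one for
\eqref{eqn:g2}. As $\hat c_0=2n$, the polynomials $f_l$ and $2w^{2l}-f_l$ have
degrees exactly $2l-1$ and $2l$. In the stated ranges these are less than $s$,
so the polynomials remain independent on the $s$ points $\hat w_\nu$.
\end{proof}

\section{The Laplace operator on differential forms}\label{sec:5}
The classical Weitzenb\"ock formula reads (cf.\ \cite[Section 1]{SW1})
\[
\Delta=\nabla^*\nabla+\frac12\sum
(v_{\bar A\bar\alpha}\wedge v_{B\beta})\,R(v_{A\alpha},v_{\bar B\bar\beta}),
\]
where $v\wedge v'$ is the endomorphism $g(v,\cdot)v'-g(v',\cdot)v$, acting on
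forms as a derivation. Here
$v_{\bar A\bar\alpha}\wedge v_{B\beta}
=U_{BA}\otimes U_{\beta\alpha}-U_{\bar A\bar B}\otimes U_{\bar\alpha\bar\beta}$.
Its sum over $\alpha=\beta$ is $y_{BA}$ and its sum over $A=B$ is
$x_{\beta\alpha}$. By \eqref{eqn:curv}, the restriction of $\Delta$ to a
summand $S^k(\bH)\otimes\mathbf{V}$ of the bundle of forms is thus
\begin{equation}\label{eqn:laplace}
\Delta=\nabla^*\nabla+k(k+2)\tau+\frac12\sum x_{\beta\alpha}K_{\alpha\beta}.
\end{equation}
On other associated bundles we take this as the definition of $\Delta$.

On $S^k(\bH)\otimes\Lambda^a(\bE)\otimes\Lambda^b(\bE)$ we define
\[
\partial_i:=(1\otimes\ep_i)\nabla,\qquad\vartheta_i:=(1\otimes\iota_i)\nabla
\qquad(i=1,2).
\]
They take values in $\bH\otimes S^k(\bH)\otimes\Lambda(\bE\oplus\bE)$, on
which $W$ acts. Put
\[
r_1:=p,\qquad r_2:=q,\qquad\theta:=(q+1)^2-(p+1)^2=(q-p)(p+q+2).
\]

\begin{proposition}\label{prop:key}
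For $i=1,2$ and all real $t$, we have on sections of
$S^k(\bH)\otimes\Lambda_0^{a,b}(\bE)$
\[
\Delta=\partial_i^*(1+tW)\partial_i+\vartheta_i^*(1-tW)\vartheta_i
+\{k(k+2)(1-2r_it)+(-1)^i\theta\}\tau.
\]
\end{proposition}
\begin{proof}
Let $R_{ij}:=\sum x^{(i)}_{\beta\alpha}K^{(j)}_{\alpha\beta}$, where a
superscript indicates the factor acted on. Lemma \ref{lem:bw}, with
\eqref{eqn:sum} and \eqref{eqn:diff}, gives
\begin{align}
\partial_i^*\partial_i+\vartheta_i^*\vartheta_i
&=\nabla^*\nabla+R_{i1}+R_{i2},\label{eqn:k1}\\
\partial_i^*W\partial_i-\vartheta_i^*W\vartheta_i
&=2r_ik(k+2)\tau.\label{eqn:k2}
\end{align}
We claim that, on $\Lambda^a_0(\bE)\otimes\Lambda_0^b(\bE)$,
\begin{equation}\label{eqn:Rij}
R_{12}=R_{21},\qquad R_{ii}=2\{(n+1)^2-(r_i+1)^2\}\tau.
\end{equation}
For the term $\tau x_{\alpha\beta}$ of $K_{\alpha\beta}$, the symmetry is
evident and the value is given by \eqref{eqn:casimir}. Symmetric $4$-linear
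forms are spanned by fourth powers. So at each point $\fR$ is a linear
combination of tensors
$\fR_u(e,e')=\sigma_E(u,e)\sigma_E(u,e')\,u\odot u$ with $u\in E$, and
\[
\sum x_{\beta\alpha}\otimes\fR_u(e_\alpha,e_{\bar\beta})
=(u\odot u)\otimes(u\odot u).
\]
This is symmetric in its two factors. It contributes nothing to $R_{ii}$,
because $u\odot u$ acts on $\Lambda(E)$ as $2u\wedge$ composed with the
contraction by $\sigma_E(u,\cdot)$, an operator of square zero. This proves
\eqref{eqn:Rij}.

The last term of \eqref{eqn:laplace} is therefore
$\frac12(R_{11}+R_{22})+R_{12}$. Subtracting \eqref{eqn:k1}, we find for
$\{i,j\}=\{1,2\}$
\[
\Delta-\partial_i^*\partial_i-\vartheta_i^*\vartheta_i
=k(k+2)\tau+\tfrac12(R_{jj}-R_{ii})=\{k(k+2)+(-1)^i\theta\}\tau.
\]
This is the case $t=0$, and \eqref{eqn:k2} gives the general case.
\end{proof}

\section{Eigenvalue estimates}\label{sec:6}
Let $M$ be compact, and let $\phi$ be a section of
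$S^k(\bH)\otimes\Lambda^{a,b}_0(\bE)$ with $\Delta\phi=\lambda\phi$ and
$L^2$-norm $\|\phi\|=1$. A superscript $\pm$ denotes the component in
$S^{k\pm1}(\bH)$. By Proposition \ref{prop:key} and \eqref{eqn:W},
\begin{equation}\label{eqn:master}
\begin{split}
\lambda={}&\{k(k+2)(1-2r_it)+(-1)^i\theta\}\tau\\
&+(1-kt)\|\partial_i^+\phi\|^2+(1+kt)\|\vartheta_i^+\phi\|^2\\
&+(1+(k+2)t)\|\partial_i^-\phi\|^2+(1-(k+2)t)\|\vartheta_i^-\phi\|^2.
\end{split}
\end{equation}
Expand $(\nabla\phi)^\pm$ at a point in a unitary basis of $S^{k\pm1}(H)$. The
coefficients lie in $E\otimes\Lambda_0^{a,b}(E)$. Hence, for either sign, the
inequalities of Proposition \ref{prop:ineq} hold with
$\|\partial_i^\pm\phi\|$ and $\|\vartheta_i^\pm\phi\|$ in place of
$|\ep_i\xi|$ and $|\iota_i\xi|$.

\subsection{Estimates for positive scalar curvature}
Take $i=2$ and $t=-1/(k+2)$. The four norms in \eqref{eqn:master} have
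non-negative coefficients, so
\begin{equation}\label{eqn:p1}
\lambda\ge\{k(k+2+2q)+\theta\}\tau=(q-p+k)(p+q+k+2)\tau.
\end{equation}
If $k=0$, we use \eqref{eqn:master} with $t=0$ for both values of $i$. By
\eqref{eqn:C},
\[
\lambda+\theta\tau=\|\partial_1\phi\|^2+\|\vartheta_1\phi\|^2
\le(p+q+3)\|\partial_2\phi\|^2\le(p+q+3)(\lambda-\theta\tau).
\]
Thus $(p+q+2)\lambda\ge(p+q+4)\theta\tau$, which means
\begin{equation}\label{eqn:p2}
\lambda\ge(q-p)(p+q+4)\tau.
\end{equation}

\subsection{Estimates for negative scalar curvature}
Take $i=1$. Put $m=2$ if $a>b$, and $m=3$ if $a=b$. Then \eqref{eqn:A} and
\eqref{eqn:B} can be written together as
\[
(p+m)\left(\|\vartheta_1^-\phi\|^2-\|\partial_1^-\phi\|^2\right)
\le p\left(\|\vartheta_1^-\phi\|^2+\|\partial_1^-\phi\|^2\right).
\]
So the second and the third line of \eqref{eqn:master} are non-negative
provided that
\[
t\ge0,\qquad kt\le1,\qquad p(k+2)t\le p+m.
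\]
We take the largest such $t$ if $k\ne0$, and $t=0$ if $k=0$. In either case
$pk(k+2)t=pk+\min(2p,mk)$, and hence
\[
\lambda\ge-\{\theta+k(2p-k-2)+2\min(2p,mk)\}\tau.
\]
The expression in braces equals
\begin{equation}\label{eqn:n1}
\begin{cases}
(q-p+k)(p+q-k+2)&\text{if $a>b$ and $k\le p$},\\
k(2p-k+4)&\text{if $a=b$ and $3k\le2p$},\\
(q-p+k+2)(p+q-k)&\text{if $mk>2p$}.
\end{cases}
\end{equation}

If $a=b=0$, then $\vartheta_1\phi=0$. For $k\ne0$ we may then always take
$t=1/k$, and we get
\begin{equation}\label{eqn:n2}
\lambda\ge-(k+2)(2n-k)\tau.
\end{equation}
For $k=0$ the section $\phi$ is a function. Unless it is constant, $d\phi$ is
an eigenform of type $(k,a,b)=(1,1,0)$ with the same eigenvalue. The first line
of \eqref{eqn:n1} gives $\lambda\ge-4n\tau$, which is \eqref{eqn:n2} again.

\subsection{The main theorem}
Substituting $p=n-a$ and $q=n-b$ in \eqref{eqn:p1}--\eqref{eqn:n2}, we have
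proved the following.

\begin{theorem}[Homma]\label{thm:main}
Let $M$ be a compact quaternionic K\"ahler manifold of dimension $4n\ge8$ and
scalar curvature $\kappa\neq0$. Let $k\ge0$ and $0\le b\le a\le n$. Every
eigenvalue $\lambda$ of $\Delta$ on $S^k(\bH)\otimes\Lambda^{a,b}_0(\bE)$
satisfies
\[
\lambda\ge\frac{C\,|\kappa|}{8n(n+2)},
\]
where $C$ is as follows.
\begin{enumerate}
\item If $\kappa>0$,
\[
C=\begin{cases}
(a-b)(2n-a-b+4)&\text{for }k=0,\\
(a-b+k)(2n-a-b+k+2)&\text{for }k\ne0.
\end{cases}
\]
\item If $\kappa<0$,
\[
C=\begin{cases}
(k+2)(2n-k)&\text{for }a=b=0,\\
k(2n-2a-k+4)&\text{for }a=b>0,\ k\le\frac{2n-2a}{3},\\
(k+2)(2n-2a-k)&\text{for }a=b>0,\ k>\frac{2n-2a}{3},\\
(a-b+k)(2n-a-b-k+2)&\text{for }a>b,\ k\le n-a,\\
(a-b+k+2)(2n-a-b-k)&\text{for }a>b,\ k>n-a,
\end{cases}
\]
with the constant functions left aside when $k=a=b=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
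The constant functions are not mentioned in \cite[Theorem 8.5]{H}, but they
must be excluded there too, since their eigenvalue is zero. The assumption
$k\le2n-a-b$ made there was not needed above.
\end{remark}

The irreducible summands of the bundle of forms are of the above type with
$k\le2n-a-b$ (see \cite{SW1}). Reading off the zeros of $C$ in this range, we
recover a vanishing theorem.

\begin{corollary}[\cite{SW1}]
On a compact quaternionic K\"ahler manifold with $\kappa\ne0$, a harmonic form
can have a non-zero component in $S^k(\bH)\otimes\Lambda_0^{a,b}(\bE)$ only if
$k=0$ and $a=b$, or if $\kappa<0$ and $k=2n-a-b$.
\end{corollary}

\end{document}
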